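\documentclass[11pt,leqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ee}{\mathrm{e}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of the Poincar\'e inequality between random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
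Altschuler, Dodos, Tikhomirov and Tyros answered a question of Kleinberg by showing
that maps between two independent random regular graphs obey a nonlinear Poincar\'e
inequality whose constant does not depend on the sizes of the graphs. We give a short
elementary proof of their theorem, for all degrees and all exponents $p\ge 1$, starting
from the pairing model. We find a small ball that receives a constant proportion of the
vertices, and apply the scalar Poincar\'e inequality to the distance from this ball.
The resulting constant is $(10^9p)^p$, independently of both degrees.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Nonlinear spectral gaps}

A regular graph has a spectral gap when every real function on its vertices varies, in
mean square, about as much across a random edge as across a random pair of vertices.
Replacing the real line by a metric space leads to nonlinear Poincar\'e inequalities.
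These are a standard obstruction to low-distortion embeddings of graphs, as in the work
of Linial--London--Rabinovich \cite{LLR95} and Matou\v{s}ek \cite{Ma97}. We use the
formulation of Mendel and Naor \cite{MN14}.

\begin{definition}[Nonlinear spectral gap]
For a regular graph $G=(V_G,E_G)$, a metric space $(M,\varrho)$ and an exponent
$p\ge 1$, the Poincar\'e constant $\gamma(G,\varrho^p)$ is the infimum of those
$\gamma>0$ for which all maps $f\colon V_G\to M$ satisfy
\begin{equation}\label{eq:poincare}
\frac{1}{|V_G|^2}\sum_{v,u\in V_G}\varrho\big(f(v),f(u)\big)^p\le
\frac{\gamma}{|E_G|}\sum_{\{v,u\}\in E_G}\varrho\big(f(v),f(u)\big)^p .
\end{equation}
\end{definition}

\subsection{Main results}

Write $G(n,d)$ for the set of simple $d$-regular graphs on $[n]:=\{1,\dots,n\}$ and
$\PP_{G(n,d)}$ for the uniform measure on it. This notation presupposes that $n>d$ and
that $dn$ is even. The shortest-path metric of a connected graph $H$ is denoted by
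$\dist_H$.

Mendel and Naor \cite{MN15} constructed a sequence of $3$-regular graphs $G_n$ for which
$\gamma(G_n,\dist_H^2)$ is bounded, with high probability, when $H$ is a random regular
graph. Eskenazis, Mendel and Naor \cite{EMN25} extended this to other exponents,
including $p=1$. Kleinberg \cite[Question~2.4]{MN15} asked whether an independent random
$3$-regular graph can serve in place of the constructed ones. Altschuler, Dodos,
Tikhomirov and Tyros \cite[Theorem~1.3]{ADTT25a} proved that it can. For independent
uniform $G\in G(n,d)$ and $H\in G(m,\Delta)$ they showed that
\begin{equation}\label{eq:old}
\gamma(G,\dist_H^p)\le \exp\big(10^{12}\,4^p\log^2 d\big)\quad\text{for all } p\ge 1,
\end{equation}
with probability $1-O_{d,\Delta}(\min\{n,m\}^{-\tau})$ for some $\tau=\tau(d,\Delta)>0$.
Our purpose is to give a simple proof of this theorem. We obtain it in the following form.

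\begin{theorem}[Kleinberg's problem]\label{thm:main}
Let $d,\Delta\ge 3$ be integers, and let $G\in G(n,d)$ and $H\in G(m,\Delta)$ be
independent and uniformly distributed. With probability at least
$1-O_d(n^{-1/5})-O_\Delta(m^{-1/5})$, the graph $H$ is connected and
\begin{equation}\label{eq:main}
\gamma(G,\dist_H^p)\le (10^9p)^p\quad\text{for all } p\ge 1 .
\end{equation}
\end{theorem}

Since $p\log(10^9p)\le 22p^2\le 22\cdot 4^p$, the bound \eqref{eq:main} implies
\eqref{eq:old}. The same argument recovers \cite[Theorem~1.6]{ADTT25a}, from which the
universal approximators of that paper are derived.

\begin{theorem}[Simultaneous version]\label{thm:seq}
For every integer $d\ge 3$ there are a constant $C(d)$ and nonempty sets
$\mathcal{A}_n\subseteq G(n,d)$, $n\ge C(d)$, with
$\PP_{G(n,d)}[\mathcal{A}_n]\ge 1-O_d(n^{-1/5})$, for which the following holds. Choose
any $G_n\in\mathcal{A}_n$ for each $n$, and let $\Delta\ge 3$. With probability at least
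$1-O_\Delta(m^{-1/5})$, a uniform $H\in G(m,\Delta)$ is connected and satisfies
\eqref{eq:main} with $G=G_n$ for all $n$ at once.
\end{theorem}

\begin{remark}
For fixed $d$, the growth $p^p$ is optimal up to a factor exponential in $p$; compare
\cite[Problem~1.11]{ADTT25a}. Indeed, let $k:=\lceil p\rceil$, and suppose that $G$ and
$H$ are connected, that $n\ge 4d^k$, and that $x_0,\dots,x_k$ is a shortest path in $H$.
Set $f(v):=x_{\min\{k,\dist_G(v,1)\}}$. At most $2d^{k-1}$ vertices are not sent to $x_k$.
So the average over pairs in \eqref{eq:poincare} is at least $k^p/n$, and the average over
edges is at most $4d^{k-1}/n$. Hence $\gamma(G,\dist_H^p)\ge\frac14(p/d)^p$.
\end{remark}

\subsection{Proof overview}

Fix $f\colon[n]\to[m]$, and let $a$ be the average distance between the images of adjacent
vertices. It suffices to find \emph{one ball of radius $O(a)$ that receives a constant
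proportion of the vertices of $G$}. The distance from this ball is a real function, and
the scalar Poincar\'e inequality for it gives \eqref{eq:main} for every $p$. In looking
for the ball we are free to discard a small proportion of the edges of $G$, however long
their images are. This freedom is the source of the simplification.

If $a\gtrsim\log_\Delta m$, the ball can be all of $H$. Otherwise we proceed in three steps.
\begin{enumerate}
\item A union bound gives a set $S$, of size $m^{1-\Omega(1)}$, that receives a constant
proportion of the vertices.
\item By the scalar inequality, the average distance from $f(v)$ to $S$ is $O(a)$. Hence
nearly all edges of $G$ can be routed along paths of length $O(a)$ in a small neighborhood
of $S$.
\item Small subgraphs of $H$ are very sparse. Therefore nearly all of these paths lie in a
greedily chosen subgraph with at most one cycle per component. Such a graph has a balanced
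separator of at most two vertices. As $G$ is an expander, one of them lies on a constant
proportion of the paths, and it is the center of our ball.
\end{enumerate}

\subsection{Relation to earlier work}

The only previous proof that we know is that of \cite{ADTT25a}. It rests on Friedman's
second eigenvalue theorem, on long-range expansion \cite{ADTT24} (see also \cite{Al26}),
on embeddings of sparse graphs into $L_1$ \cite{ALNRRV12,MN15}, and on an extrapolation
theorem for metric spaces \cite{ADTT25b}. These are combined through a dyadic decomposition
and a random compression of $f$. We use none of these tools. The only result we quote is
Fact~\ref{fact:pairing}, on the pairing model.

Several ideas are borrowed. Step~(1) is the union bound of
\cite[Proposition~3.6]{ADTT25a}, which has a precursor for bijections in
\cite[Proposition~8.1]{MN15}. The averaging that yields Theorem~\ref{thm:seq} also comes
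from \cite{ADTT25a}. The scalar inequality, Lemma~\ref{lem:scalar}, is proved by
Matou\v{s}ek's argument \cite{Ma97}. Testing expansion on the distance from a ball of large
mass is familiar from the sparsest cut problem \cite{ARV09}, and a related reduction treats
the ``non-concentrated'' maps of \cite{ADTT25b}. The comparison of sparse graphs with their
spanning trees is due to Arora et al.\ \cite{ALNRRV12}, and it was brought to the present
setting in \cite[Section~6]{MN15}. Step~(3) replaces their random trees by a single
maximum-weight pseudoforest, a classical object (see \cite{GT88}), and Jordan's centroid of
a tree. Our contribution is the use of steps (2) and (3) to produce the ball.

\section{Background material}

\subsection{Graph theoretic preliminaries}

For $X\subseteq V_G$, let $G[X]$ be the induced subgraph and $\partial X$ the set of edges
with exactly one endpoint in $X$. The Cheeger constant $h(G)$ is the minimum of
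$|\partial X|/|X|$ over all $X$ with $0<|X|\le |V_G|/2$. A path may consist of a single
vertex, and $|P|$ is the number of edges of a path $P$. For real $t\ge 0$, let $B_H(S,t)$ be
the set of vertices within distance $t$ of the set (or vertex) $S$. If $H$ is
$\Delta$-regular with $\Delta\ge3$, then $|B_H(x,t)|\le 2\Delta^t$ for every vertex $x$.

Given a connected graph $H$ and a map $f\colon V_G\to V_H$, the \emph{length} of an edge
$e=\{v,u\}$ of $G$ is $\ell_f(e):=\dist_H(f(v),f(u))$. We put
\[
\cL_p(f):=\Big(\frac{1}{|E_G|}\sum_{e\in E_G}\ell_f(e)^p\Big)^{1/p},
\]
so that $\cL_1(f)\le\cL_p(f)$ for $p\ge 1$.

\subsection{Asymptotic notation}

The constants implicit in $O(\cdot)$ and $\lesssim$ depend only on the parameters shown as
subscripts.

\subsection{The scalar Poincar\'e inequality}

The next lemma will be used twice, first for the set $S$ of step~(1) and then for the ball.

\begin{lemma}\label{lem:scalar}
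Let $G\in G(n,d)$ satisfy $h(G)\ge d/100$, let $H$ be connected, and let
$f\colon[n]\to V_H$. If $S\subseteq V_H$ and $|f^{-1}(S)|\ge\theta n$ with $\theta>0$, then
for every $p\ge 1$,
\[
\Big(\frac1n\sum_{v\in[n]}\dist_H\big(f(v),S\big)^p\Big)^{1/p}\le
\frac{100\,p}{\theta}\,\cL_p(f).
\]
\end{lemma}

\begin{proof}
Put $\phi(v):=\dist_H(f(v),S)$, and let $N$ be the left-hand side. For $t\ge 0$, the set
$X_t:=\{v\colon\phi(v)^p>t\}$ misses at least $\theta n$ vertices. Thus
$\min\{|X_t|,n-|X_t|\}\ge\theta|X_t|$, and so $|\partial X_t|\ge\theta d|X_t|/100$.
Integrating over $t$ gives
\[
N^p\le\frac{50}{\theta|E_G|}\sum_{\{v,u\}\in E_G}\big|\phi(v)^p-\phi(u)^p\big|
\le\frac{50\,p}{\theta|E_G|}\sum_{e=\{v,u\}\in E_G}\ell_f(e)\max\{\phi(v),\phi(u)\}^{p-1}.
\]
By regularity, the average of $\max\{\phi(v),\phi(u)\}^p$ over the edges is at most $2N^p$.
H\"older's inequality therefore bounds the last expression by
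$\frac{100p}{\theta}\cL_p(f)N^{p-1}$.
\end{proof}

\subsection{The pairing model}

Attach $d$ points to each vertex of $[n]$, and take a uniformly random perfect matching of
these $dn$ points. The matched pairs are the edges of a $d$-regular multigraph on $[n]$.

\begin{fact}[\cite{BC78,Bo80}]\label{fact:pairing}
This multigraph is simple with probability at least some $c(d)>0$, and conditioned on being
simple it is uniform on $G(n,d)$. Hence an upper bound for the probability of an event in
the pairing model holds for $\PP_{G(n,d)}$ up to a factor $O_d(1)$.
\end{fact}

\begin{lemma}\label{lem:pairs}
For every set $\cP\subseteq\binom{[n]}{2}$ and every integer $k\ge 1$,
\[
\PP_{G(n,d)}\big[\,|E_G\cap\cP|\ge k\,\big]\lesssim_d\Big(\frac{15\,d\,|\cP|}{kn}\Big)^k .
\]
\end{lemma}

\begin{proof}
We may assume that $k\le M:=dn/2$. There are at most
$\binom{d^2|\cP|}{k}\le(\ee d^2|\cP|/k)^k$ sets of $k$ disjoint pairs of points lying over
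$\cP$. Each is contained in the matching with probability
\[
\prod_{i=0}^{k-1}\frac1{2M-2i-1}\le\prod_{i=0}^{k-1}\frac1{M-i}
=\frac{1}{k!\binom Mk}\le\Big(\frac{\ee}{M}\Big)^k .
\]
Since $2\ee^2<15$, the lemma follows from Fact~\ref{fact:pairing}.
\end{proof}

\section{Main technical results}

From now on $d,\Delta\ge 3$ are integers, and
\[
\varepsilon:=\frac1{40},\qquad r:=\varepsilon\log_\Delta m,\qquad m_0:=75^{40}.
\]

\subsection{Combinatorial properties of regular graphs}

Of the graph $G$ alone we require only that $h(G)\ge d/100$. We also need one property of
$H$ and one joint property of the pair.

\begin{definition}[Property $\cS$]
A graph $H\in G(m,\Delta)$ has property $\cS$ if
\begin{enumerate}
\item[$(A)$] $|E_{H[U]}|\le(1+20/r)|U|$ for every $U\subseteq[m]$ with
$|U|\le m^{1-\varepsilon}$, and
\item[$(B)$] $H$ is connected, with $\diam(H)\le 360\,r$.
\end{enumerate}
\end{definition}

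\begin{definition}[Property $\cJ$]
Let $G\in G(n,d)$, and let $H\in G(m,\Delta)$ be connected. The pair $(G,H)$ has property
$\cJ$ if for every $f\colon[n]\to[m]$ there is a set $S\subseteq[m]$ with
$|B_H(S,r)|\le m^{1-\varepsilon}$ such that at least one fifth of the edges of $G$ have
length greater than $r$ or have an endpoint in $f^{-1}(S)$.
\end{definition}

\begin{proposition}[The properties are typical]\label{prop:typical}
\leavevmode
\begin{enumerate}
\item[(i)] A uniform $G\in G(n,d)$ satisfies $h(G)\ge d/100$ with probability
$1-O_d(n^{-1/5})$.
\item[(ii)] A uniform $H\in G(m,\Delta)$ has property $\cS$ with probability
$1-O_\Delta(m^{-1/5})$.
\item[(iii)] Let $m\ge m_0$, and fix a connected $H\in G(m,\Delta)$. For a uniform
$G\in G(n,d)$, the pair $(G,H)$ has property $\cJ$ with probability $1-O_d(m^{-n/20})$.
\end{enumerate}
\end{proposition}

Up to constants, parts (i) and (ii) are well known: see \cite{Bo88} for expansion,
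\cite[Lemma~7.3]{MN15} for sparsity and \cite{BF82} for the diameter. We prove them in order
to have explicit error probabilities.

\subsection{The main proposition}

The rest of the argument is deterministic.

\begin{proposition}[A ball of constant mass]\label{prop:ball}
Let $G\in G(n,d)$ and $H\in G(m,\Delta)$. Suppose that $h(G)\ge d/100$, that $H$ has property
$\cS$, and that $(G,H)$ has property $\cJ$. Then for every $f\colon[n]\to[m]$ there is a
vertex $o\in[m]$ such that
\[
\big|\big\{v\in[n]\colon \dist_H\big(f(v),o\big)\le 4\cdot10^8\,\cL_1(f)\big\}\big|
\ge\frac{n}{500}.
\]
\end{proposition}

Propositions \ref{prop:typical} and \ref{prop:ball} are proved in Sections
\ref{sec:typical} and \ref{sec:ball}, which can be read in either order.

\section{Proof of Proposition \ref*{prop:typical}}\label{sec:typical}

\subsection{Proof of part (i)}

We work in the pairing model. By symmetry, a given set of $2k$ points is matched within
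itself with probability $\binom{dn/2}{k}\big/\binom{dn}{2k}$. This is at most
$\binom{dn}{2k}^{-1/2}$, because $\binom{dn/2}{k}^2\le\binom{dn}{2k}$.

If $X$ has $s\le n/2$ vertices and $|\partial X|=j\le ds/100$, then some $ds-j$ of its $ds$
points are matched among themselves. Since $(d-2)s-j\ge 0.32\,ds$, the bound
$\binom ab\ge(a/b)^b$ gives
\[
\binom{dn}{ds-j}\ge\binom ns^2\binom{(d-2)n}{(d-2)s-j}
\ge\binom ns^2\Big(\frac ns\Big)^{0.32\,ds}.
\]
Moreover, $\sum_{j\le ds/100}\binom{ds}{j}\le(100\ee)^{ds/100}\le 2^{0.09\,ds}\le
(n/s)^{0.09\,ds}$. So the probability that such a nonempty set $X$ exists is at most
\[
\sum_{1\le s\le n/2}\binom ns\sum_{j\le ds/100}\binom{ds}{j}\binom{dn}{ds-j}^{-1/2}
\le\sum_{1\le s\le n/2}\Big(\frac sn\Big)^{0.07\,ds}
\le\sum_{s\ge1}\Big(\frac sn\Big)^{1/5}2^{-(s-1)/5}\lesssim n^{-1/5}.
\]
Now apply Fact~\ref{fact:pairing}. \qed

\subsection{Proof of part (ii)}

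We may assume that $m$ is large in terms of $\Delta$; in particular, $r\ge6$. We first show
that, with probability $1-O_\Delta(m^{-1/4})$, every nonempty $U\subseteq[m]$ satisfies
\begin{equation}\label{eq:sparse}
|E_{H[U]}|\le\Big(1+\frac{20}{t}\Big)|U|
\qquad\text{whenever}\quad t:=\log_\Delta\frac{m}{|U|}\ge 6 .
\end{equation}
Fix the size $s=m\Delta^{-t}$ of $U$. A set violating \eqref{eq:sparse} spans at least $s+j$
edges, where $j:=\lfloor 20s/t\rfloor+1$. By Lemma~\ref{lem:pairs} with $\cP=\binom U2$, the
probability that such a set exists is at most $O_\Delta(1)$ times
\[
\Big(\frac{\ee m}{s}\Big)^s\Big(\frac{15\Delta s}{2m}\Big)^{s+j}
\le\Delta^{(t+1)s+(3-t)(s+j)}\le\Delta^{4s-tj/2}\le\Delta^{-s-t/4}
=\Delta^{-s}\Big(\frac sm\Big)^{1/4}.
\]
The last inequality uses $tj\ge\max\{20s,t\}$. Summing over $s$ proves the claim.

Assume \eqref{eq:sparse} and, by part (i), that $h(H)\ge\Delta/100$. If
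$|U|\le m^{1-\varepsilon}$ then $t\ge r$, so $(A)$ holds. For $(B)$, fix a vertex $x$ and put
$B_i:=B_H(x,i)$. As long as $|B_{i+1}|\le m\Delta^{-200}$, \eqref{eq:sparse} gives
\[
\Delta|B_i|\le 2|E_{H[B_{i+1}]}|\le 2.2\,|B_{i+1}|\le\Delta^{3/4}|B_{i+1}| .
\]
Hence $|B_i|>m\Delta^{-200}$ for $i=\lceil4\log_\Delta m\rceil$. By expansion,
$|B_{i+1}|\ge1.01|B_i|$ as long as $|B_i|\le m/2$, so after $O_\Delta(1)$ further steps the
ball has more than $m/2$ vertices. Any two such balls meet. Thus $H$ is connected and
$\diam(H)\le 8\log_\Delta m+O_\Delta(1)\le 9\log_\Delta m=360\,r$. \qed

\subsection{Proof of part (iii)}

Balls of radius $r$ in $H$ have at most $2m^\varepsilon$ vertices. Given
$f\colon[n]\to[m]$, set
\begin{align*}
S_f&:=\big\{x\in[m]\colon |f^{-1}(x)|>2nm^{2\varepsilon-1}\big\},\\
\cP_f&:=\Big\{\{v,u\}\in\tbinom{[n]}{2}\colon f(v),f(u)\notin S_f
\text{ and }\dist_H\big(f(v),f(u)\big)\le r\Big\}.
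\end{align*}
Neither set depends on $G$. We have $|S_f|\le m^{1-2\varepsilon}/2$, so
$|B_H(S_f,r)|\le m^{1-\varepsilon}$. We also have
\[
|\cP_f|\le\frac n2\cdot2m^{\varepsilon}\cdot2nm^{2\varepsilon-1}=2n^2m^{-37/40}.
\]
If $S_f$ does not witness property $\cJ$ for $f$, then at least
$k:=\lceil2dn/5\rceil\ge6n/5$ edges of $G$ lie in $\cP_f$. By Lemma~\ref{lem:pairs} and
$m\ge m_0$, the probability of this is at most $O_d(1)$ times
\[
\big(75\,m^{-37/40}\big)^k\le m^{-0.9\,k}\le m^{-1.08\,n}.
\]
A union bound over the $m^n$ maps $f$ finishes the proof. \qed

\section{Proof of Proposition \ref*{prop:ball}}\label{sec:ball}

\subsection{Routing an expander in a sparse graph}

The following lemma is step~(3) of the overview.

\begin{lemma}[Main lemma]\label{lem:route}
Let $G\in G(n,d)$ satisfy $h(G)\ge d/100$, let $f\colon[n]\to V_H$, and let $\delta>0$. Let
$K$ be a subgraph of $H$ with $|E_{K[W]}|\le(1+\delta)|W|$ for all $W\subseteq V_K$. Suppose
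that each edge $e=\{v,u\}$ of a set $F\subseteq E_G$ is assigned a path $P_e$ in $K$ from
$f(v)$ to $f(u)$, and that
\[
|E_G\setminus F|\le\frac{|E_G|}{200}\qquad\text{and}\qquad
\delta\sum_{e\in F}|P_e|\le\frac{|E_G|}{1000}.
\]
Then some vertex of $K$ lies on $P_e$ for at least $|E_G|/500$ edges $e\in F$.
\end{lemma}

\begin{proof}
A \emph{pseudoforest} is a graph with at most one cycle in each component.

\smallskip
\noindent\emph{Most paths lie in one pseudoforest.}
The \emph{load} of an edge of $K$ is the number of $e\in F$ for which $P_e$ uses it. List the
edges of $K$ so that their loads are $w_1\ge\dots\ge w_N$, and put $w_{N+1}:=0$. Start from
the edgeless graph on $V_K$ and go through the list. Add an edge if the result is a
pseudoforest, and \emph{reject} it otherwise. Let $T$ be the final graph.

After $j$ steps, let $\rho_j$ be the number of rejected edges, and let $W_j$ be the set of
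vertices whose component contains a cycle. Exactly $|W_j|$ of the edges added so far lie in
$W_j$; in particular, $|W_j|\le j$. An edge with an endpoint in a tree component is never
rejected, and the sets $W_j$ increase. So all $\rho_j$ rejected edges lie in $W_j$ as well.
The sparsity of $K$ now gives $\rho_j\le\delta|W_j|\le\delta j$. By summation by parts, the
total load of the rejected edges is
\[
\sum_{j=1}^N\rho_j(w_j-w_{j+1})\le\delta\sum_{j=1}^N j\,(w_j-w_{j+1})
=\delta\sum_{j=1}^Nw_j=\delta\sum_{e\in F}|P_e| .
\]
Hence $P_e$ lies in $T$ for all but at most $|E_G|/1000$ edges $e\in F$.

\smallskip
\noindent\emph{Two vertices separate the pseudoforest.}
Call a subgraph of $T$ \emph{heavy} if $f$ sends more than $n/2$ vertices into it. Any two
heavy subgraphs meet. If $T$ has a heavy component with a cycle, delete one vertex of that
cycle. If there is now a heavy component, it is a tree. In that case root it, and delete a
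deepest vertex $z$ whose subtree is heavy. The subtrees of the children of $z$ are not heavy.
Neither are the other components, since they are disjoint from the subtree of $z$. We have
found a set $Z$ of at most two vertices such that $T-Z$ has no heavy component.

\smallskip
\noindent\emph{Many paths meet the separator.}
Let $F_0$ be the set of $e\in F$ for which $P_e$ lies in $T-Z$. A component of the graph
$([n],F_0)$ is either a single vertex or is sent by $f$ into one component of $T-Z$. In both
cases it has at most $n/2$ vertices. Summing over these components $X$, with boundaries taken
in $G$, we get
\[
|E_G\setminus F_0|\ge\frac12\sum_X|\partial X|\ge\frac12\cdot\frac{dn}{100}
=\frac{|E_G|}{100}.
\]
Among the edges outside $F_0$, at most $|E_G|/200$ have no path, and at most $|E_G|/1000$ have
a path that does not lie in $T$. At least $|E_G|/250$ edges remain, and their paths meet $Z$.
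One vertex of $Z$ accounts for at least half of them.
\end{proof}

\subsection{Completion of the proof}

Fix $f\colon[n]\to[m]$, and put $a:=\cL_1(f)$ and $R:=10^6a$. If $a=0$, then $f$ is constant,
because $G$ is connected, and we take $o$ to be its value. If $R>r$, then
$\diam(H)\le360R\le4\cdot10^8a$, and any vertex $o$ will do. So assume that $0<R\le r$.

Let $S$ be given by property $\cJ$. By Markov's inequality, at most $10^{-6}|E_G|$ edges have
length greater than $r$. Thus at least $|E_G|/10=dn/20$ edges meet $f^{-1}(S)$, and so
$|f^{-1}(S)|\ge n/20$. By Lemma~\ref{lem:scalar} with $p=1$, the function
$\phi(v):=\dist_H(f(v),S)$ has average at most $2000a$. Define
\[
F:=\big\{e=\{v,u\}\in E_G\colon \phi(v)+\phi(u)+\ell_f(e)\le R\big\}.
\]
The quantity $\phi(v)+\phi(u)+\ell_f(e)$ has average at most $4001a$ over $E_G$, so Markov's
inequality gives $|E_G\setminus F|\le|E_G|/200$.

For $e=\{v,u\}\in F$, let $P_e$ be a shortest path in $H$ from $f(v)$ to $f(u)$. Each of its
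vertices is within distance $\phi(v)+\ell_f(e)\le r$ of $S$, so $P_e$ lies in
$K:=H[B_H(S,r)]$. The graph $K$ has at most $m^{1-\varepsilon}$ vertices. By part $(A)$ of
property $\cS$, it satisfies the sparsity hypothesis of Lemma~\ref{lem:route} with
$\delta:=20/r$. Moreover,
\[
\delta\sum_{e\in F}|P_e|\le\frac{20a}{r}\,|E_G|\le\frac{20}{10^6}\,|E_G|
\le\frac{|E_G|}{1000}.
\]
The lemma gives a vertex $o$ that lies on $P_e$ for at least $dn/1000$ edges $e\in F$. These
edges have length at most $R$, so both their endpoints belong to $X:=f^{-1}(B_H(o,R))$. Since
$X$ spans at most $d|X|/2$ edges, we conclude that $|X|\ge n/500$. \qed

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref*{thm:main}}\label{sub:main}

We may assume that $m\ge m_0$, since otherwise the probability bound is vacuous for a suitable
implied constant. By Proposition~\ref{prop:typical} and independence, the hypotheses of
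Proposition~\ref{prop:ball} fail with probability
\[
O_d(n^{-1/5})+O_\Delta(m^{-1/5})+O_d(m^{-n/20})=O_d(n^{-1/5})+O_\Delta(m^{-1/5}).
\]
We show that these hypotheses imply \eqref{eq:main}. Let $f\colon[n]\to[m]$ and $p\ge1$. Take
$o$ from Proposition~\ref{prop:ball}, and put $B:=B_H\big(o,4\cdot10^8\cL_1(f)\big)$. For all
$v,u\in[n]$,
\[
\dist_H\big(f(v),f(u)\big)\le
\dist_H\big(f(v),B\big)+8\cdot10^8\,\cL_1(f)+\dist_H\big(f(u),B\big).
\]
Minkowski's inequality and Lemma~\ref{lem:scalar}, applied to $B$ with $\theta=1/500$, give
\[
\Big(\frac1{n^2}\sum_{v,u\in[n]}\dist_H\big(f(v),f(u)\big)^p\Big)^{1/p}
\le8\cdot10^8\,\cL_1(f)+10^5p\,\cL_p(f)\le10^9p\,\cL_p(f).
\]
This is \eqref{eq:main}. \qed

\subsection{Proof of Theorem \ref*{thm:seq}}

Let $n\ge200$. For $G\in G(n,d)$, let $q_{m,\Delta}(G)$ be the probability that a uniform
$H\in G(m,\Delta)$ is connected and $(G,H)$ fails property $\cJ$. Let $\mathcal{A}_n$ consist
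of the graphs $G$ with $h(G)\ge d/100$ and $q_{m,\Delta}(G)\le m^{-n/40}$ for all $m\ge m_0$
and all admissible $\Delta\ge 3$. For these $m$ and $\Delta$, the mean of $q_{m,\Delta}$ is
$O_d(m^{-n/20})$ by Proposition~\ref{prop:typical}(iii). There are fewer than $m$ values of
$\Delta$ for each $m$, so Markov's inequality and Proposition~\ref{prop:typical}(i) give
\[
1-\PP_{G(n,d)}[\mathcal{A}_n]\lesssim_d n^{-1/5}+\sum_{m\ge m_0}m^{1-n/40}\lesssim n^{-1/5}.
\]
Choose $C(d)\ge200$ so large that $\mathcal{A}_n\neq\emptyset$ for $n\ge C(d)$.

Now fix graphs $G_n\in\mathcal{A}_n$ and a degree $\Delta$; as before, we may assume that
$m\ge m_0$. Outside an event of probability
$O_\Delta(m^{-1/5})+\sum_{n\ge200}m^{-n/40}=O_\Delta(m^{-1/5})$, the graph $H$ has property
$\cS$ and every pair $(G_n,H)$ has property $\cJ$. By Subsection~\ref{sub:main}, all these
pairs then satisfy \eqref{eq:main}. \qed

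\end{document}
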